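\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\title{Symmetric right-nilalgebras that are not Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that, for every $d\geq 3$, a finite-dimensional symmetric $d$-ary algebra whose principal powers vanish can have multiplication operators that are not nilpotent. Equivalently, for a homogeneous polynomial map $H$ of degree $d$, the identity $(JH)^{m}x=0$ does not force $JH$ to be nilpotent.

\medskip\noindent
{\small Keywords: Non-associative algebras, Right-nil, Engel, Train algebra, Keller map, Hessian.}
\end{abstract}

\section{Introduction}

Symmetric multilinear algebras form the link between nil problems in ring theory and polynomial maps with nilpotent Jacobian matrix (see \cite{Ya,Um}). Throughout, $K$ is a field of characteristic $0$ and all algebras are finite-dimensional.

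{\bf Definition}. Let $d\geq 2$. A {\it symmetric $d$-ary algebra} is a vector space $A$ over $K$ with a symmetric $d$-linear product $[x_{1},\ldots ,x_{d}]$. We put
$$H(x)=[x,\ldots ,x],\qquad L_{x}y=[x,\ldots ,x,y].$$
The elements $L_{x}^{k}x$ are the {\it principal powers} of $x$. The algebra is {\it right-nil} if there is an $m$ such that $L_{x}^{m}x=0$ for all $x$. It is {\it Engel} if every $L_{x}$ is nilpotent.

Every homogeneous polynomial map $H$ of degree $d$ comes from a unique such algebra, and $JH(x)=dL_{x}$. We will therefore specify an algebra by giving $H$. An Engel algebra is clearly right-nil. The {\it Engel problem} asks for the converse: if a power of $L_{x}$ kills the single vector $x$, for every $x$, must $L_{x}$ be nilpotent?

Earlier work concerns mainly $d=2$, that is, commutative algebras. Gerstenhaber \cite{Ge} proved that $L_{x}$ is nilpotent under the stronger hypothesis that all sufficiently long powers vanish, however they are bracketed. For right-nilalgebras the answer is positive in dimension at most $4$ \cite{EL} and for the identity $x(x(xx))=0$ \cite{GF}. The general binary problem is stated in \cite[Section 8.3]{Tr}, where it is tied to the comparison of two definitions of a train algebra. For arbitrary $d$, the identity $L_{x}^{2}x=0$ says that $x+H(x)$ is a quasi-translation, and then $JH$ is known to be nilpotent (see \cite{dB}). Engel algebras themselves need not be solvable, by de Bondt \cite{dB} for $d\geq 3$ and by Naurazbekova and Umirbaev \cite{NU} for $d=2$.

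In this paper we settle the Engel problem, negatively, in every arity $d\geq 3$. We know of no earlier example, in any arity, of a symmetric right-nilalgebra that is not Engel. Our construction needs cubic terms, and nothing is claimed here about the binary problem.

In Section 2 we translate the right-nil condition into a property of the map $x-H(x)$, and we determine when an Engel algebra can be extended by a non-zero eigenvalue so as to stay right-nil. In Section 3 we build an Engel algebra that admits such an extension; the main result is Theorem 3.6. In Section 4 we see that the answer remains negative in the presence of a non-degenerate invariant form, and we draw a consequence for train algebras.

We use three ideas from elsewhere. The first is Alp\"oge's counterexample to the Jacobian conjecture \cite{Al} (see also \cite{Ga}). The second is the reduction of degree by adding variables, due to Bass, Connell and Wright \cite{BCW} and Yagzhev \cite{Ya}. The third is the passage to gradient maps of de Bondt and van den Essen \cite{BE} and Meng \cite{Me}. The usual reduction of degree is not enough for our purpose. We need a certain hypersurface to be mapped into a cone, and the reduction changes the target by automorphisms that do not preserve cones. Lemma 3.3 overcomes this. All the facts we need are proved below.

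A {\it Keller map} is a polynomial map $K^{n}\rightarrow K^{n}$ whose Jacobian determinant is a non-zero constant. A {\it form} is a homogeneous polynomial. When the variables have individual names, we write $F_{u}$ for the component of a map $F$ that corresponds to the variable $u$.

{\bf Remark}. The algebra given by $H$ is Engel if and only if $x-H(x)$ is a Keller map. Indeed, if $\det (I-JH(x))$ is constant then it equals $1$. Replacing $x$ by $\tau x$ gives $\det(I-\tau^{d-1}JH(x))=1$ for all $\tau$, so $JH(x)$ is nilpotent. The converse is clear.

\section{General theory}

In this section $A=K^{n}$ is the algebra given by a homogeneous map $H$ of degree $d\geq 2$, and $F=x-H(x)$. As $JF(0)=I$, the components $F_{1},\ldots ,F_{n}$ are algebraically independent.

{\bf Definition}. A {\it radial derivation} for $F$ is a $K$-derivation $\xi$ of $K[x_{1},\ldots ,x_{n}]$ such that $\xi F_{i}=F_{i}$ for all $i$.

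\begin{lemm}
The map $F$ has at most one radial derivation, and it has one if and only if $A$ is right-nil.
\end{lemm}
{\bf Proof}. Identify $\xi$ with the column vector $(\xi x_{i})$. The condition is $JF\cdot \xi=F$, and this has a unique solution in formal power series. By Euler's identity $JH\cdot x=dH$, and hence
$$F=\frac{1}{d}\,JF\cdot x+\frac{d-1}{d}\,x.$$
The solution is therefore
$$\xi=\frac{1}{d}\,x+\frac{d-1}{d}\sum_{k\geq 0}(JH)^{k}x.$$
The term $(JH)^{k}x=d^{k}L_{x}^{k}x$ is homogeneous of degree $1+k(d-1)$. So $\xi$ is polynomial precisely when these terms vanish for all large $k$. $\Box$

For a non-zero polynomial $h\in K[x_{1},\ldots ,x_{n}]$ we consider the ideal
$$I(h)=\{g\in K[z_{1},\ldots ,z_{n}]:\ h \mbox{ divides } g(F)\}.$$

\begin{lemm}
Let $\xi$ be a radial derivation for $F$ and let $h\neq 0$. The following are equivalent.

(a) $h$ divides $\xi h$.

(b) $h$ divides $f(F)$ for some non-zero form $f$.

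When these hold, the ideal $I(h)$ is homogeneous.
\end{lemm}
{\bf Proof}. Let $\varepsilon=\sum z_{i}\,\partial/\partial z_{i}$. By the chain rule,
\begin{equation}
\xi (g(F))=(\varepsilon g)(F)
\end{equation}
for every polynomial $g$. Suppose that (a) holds. By (1), $I(h)$ is stable under $\varepsilon$, and so it is homogeneous because the characteristic is $0$. For each irreducible factor $\pi$ of $h$, the domain $K[x]/(\pi)$ has transcendence degree $n-1$, and so $I(\pi)\neq 0$. Taking products, with multiplicities, we get $I(h)\neq 0$. This gives (b).

Now suppose that (b) holds and put $\phi=f(F)\neq 0$. By (1), $\xi\phi=(\deg f)\phi$. Let $\pi$ be an irreducible factor of $h$, and write $\phi=\pi^{e}\psi$, where $e\geq 1$ and $\pi$ does not divide $\psi$. Then
$$e\psi\,\xi\pi+\pi\,\xi\psi=(\deg f)\pi\psi,$$
so $\pi$ divides $\xi\pi$. Now (a) follows from the Leibniz rule. $\Box$

The next result is not needed for the construction. It explains why we start from a map that is not birational.

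\begin{prop}
If $A$ is right-nil and $F$ is birational, then $A$ is Engel.
\end{prop}
{\bf Proof}. Let $\xi$ be the radial derivation and $\delta=\det JF$. Taking the Lie derivative of $dF_{1}\wedge\cdots\wedge dF_{n}=\delta\,dx_{1}\wedge\cdots\wedge dx_{n}$ along $\xi$ gives
$$n\delta=\xi\delta+\delta\,\mathrm{div}\,\xi.$$
By Lemma 2.2, $I(\delta)$ is homogeneous. The rational inverse $G$ of $F$ agrees with the formal inverse, and a rational function that is a formal power series is regular at $0$. Hence $\det JG=N/D$ for some polynomials $N,D$ with $D(0)\neq 0$. The chain rule gives $N(F)\delta=D(F)$, so $D\in I(\delta)$. By homogeneity the non-zero constant $D(0)$ lies in $I(\delta)$. Thus $\delta$ is constant. $\Box$

{\bf Definition}. Let $\mu$ be a non-zero form of degree $d-1$ on $A$. We denote by $A(\mu)$ the algebra on $A\oplus K$ given by
$$(x,w)\mapsto (H(x),\,\mu(x)w).$$

The Jacobian matrix of this map has the eigenvalue $\mu(x)$, so $A(\mu)$ is never Engel.

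\begin{theo}
Suppose that $A$ is Engel. Then $A(\mu)$ is right-nil if and only if $1-\mu$ divides $f(F)$ for some non-zero form $f$.
\end{theo}
{\bf Proof}. Put $h=1-\mu$. By Lemma 2.1, $F$ has a radial derivation $\xi$, and $A(\mu)$ is right-nil if and only if $(F(x),hw)$ has a radial derivation $\xi'$. As $JF$ is invertible, $\xi'$ must agree with $\xi$ on $K[x]$. The only remaining condition is
$$h\,\xi'w+w\,\xi h=hw.$$
This has a polynomial solution $\xi'w$ if and only if $h$ divides $\xi h$. The result follows from Lemma 2.2. $\Box$

{\bf Remark}. In geometric terms, we need a Keller map $x-H(x)$ that sends the hypersurface $\mu=1$, which misses the origin, into a proper cone with vertex at the origin.

\section{Construction of the algebras}

We start with the map $\Psi=(\Psi_{1},\Psi_{2},\Psi_{3})$ of Alp\"oge \cite{Al}:
\begin{eqnarray*}
\Psi_{1} & = & (1+x_{1}x_{2})^{3}x_{3}+x_{2}^{2}(1+x_{1}x_{2})(4+3x_{1}x_{2}),\\
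\Psi_{2} & = & x_{2}+3x_{1}(1+x_{1}x_{2})^{2}x_{3}+3x_{1}x_{2}^{2}(4+3x_{1}x_{2}),\\
\Psi_{3} & = & 2x_{1}-3x_{1}^{2}x_{2}-x_{1}^{3}x_{3}.
\end{eqnarray*}
The following fact is due to Alp\"oge. We include a verification for completeness and claim no novelty for it.

\begin{lemm}
We have $\det J\Psi=-2$.
\end{lemm}
{\bf Proof}. We work on $x_{1}\neq 0$. Put
$$e=1+x_{1}x_{2},\qquad \tau=e/x_{1},\qquad \rho=2/x_{1},\qquad c=\Psi_{3}=x_{1}(5-3e)-x_{1}^{3}x_{3}.$$
As $x_{1}^{2}x_{2}^{2}(4+3x_{1}x_{2})=3e^{3}-5e^{2}+e+1$, substitution shows that
$$\Psi_{1}=\tau^{2}+\tfrac{1}{2}\rho\tau-c\tau^{3},\qquad \Psi_{2}=4\tau+\rho-3c\tau^{2}.$$
The Jacobian determinant of $\Psi$ with respect to $(\tau,\rho,c)$ is thus
$$(2\tau+\tfrac{1}{2}\rho-3c\tau^{2})-\tfrac{1}{2}\tau(4-6c\tau)=\tfrac{1}{2}\rho=1/x_{1}.$$
That of $(\tau,\rho,c)$ with respect to $(x_{1},x_{2},x_{3})$ is $(2/x_{1}^{2})(-x_{1}^{3})=-2x_{1}$. $\Box$

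We next move the origin to a point on the component of $\Psi_{3}=0$ that is disjoint from the plane $x_{1}=0$.

\begin{lemm}
There is a Keller map $\Phi=(\Phi_{a},\Phi_{t},\Phi_{v})$ over ${\mathbb Q}$, in variables $a,t,v$, such that $\Phi(0)=0$, $J\Phi(0)=I$ and
$$\Phi_{v}=(1-a)\bigl(a^{2}+(1-a)v\bigr).$$
\end{lemm}
{\bf Proof}. Let $\Theta(a,t,v)$ be obtained from $(\Psi_{1},\Psi_{2},\frac{1}{2}\Psi_{3})$ by the invertible polynomial substitution
$$x_{1}=1-a,\qquad x_{3}=t,\qquad 3x_{2}=2(1+a-v)-(1-a)t.$$
Then $\Theta$ is a Keller map. Since $\Psi_{3}=x_{1}(2-x_{1}(3x_{2}+x_{1}x_{3}))$, the third component of $\Theta$ is
$$(1-a)\bigl(1-(1-a)(1+a-v)\bigr)=(1-a)\bigl(a^{2}+(1-a)v\bigr).$$
This has constant term $0$ and linear part $v$. Hence $\Phi=J\Theta(0)^{-1}(\Theta-\Theta(0))$ has the same third component, and it is the required map. $\Box$

{\bf Definition}. Suppose that each variable $u$ has been given a positive integer {\it weight} $b(u)$. The weight $b(M)$ of a monomial $M$ is the sum of the weights of its factors. A component $G_{u}$ of a polynomial map $G$ is {\it reduced} if $G_{u}-u$ is a linear combination of monomials of weight $b(u)+1$ and ordinary degree at most $3$.

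Notice that monomials of degree $1$ are allowed here. We first express $\Phi_{v}$ through reduced components, by means of a polynomial that is homogeneous for the weights.

\begin{lemm}
Give the variables $a,t,p,q$ weight $1$ and the variable $s$ weight $2$. There is a Keller map $E$ over ${\mathbb Q}$ in these five variables with the following properties.

(a) The components $E_{p},E_{q},E_{s}$ are reduced.

(b) The polynomial $E_{s}+E_{p}E_{q}$ is divisible by $1-a$.

(c) All the terms of $E_{a}-a$ and $E_{t}-t$ have degree at least $2$.
\end{lemm}
{\bf Proof}. Put $v=s+pq-a^{2}$. This has degree $2$ and is homogeneous of weight $2$. Define
$$E_{a}=\Phi_{a}(a,t,v),\qquad E_{t}=\Phi_{t}(a,t,v),\qquad E_{p}=p+a^{2},\qquad E_{q}=q+v,$$
$$E_{s}=\Phi_{v}(a,t,v)-E_{p}E_{q}.$$
The map $E$ is the composite of the automorphism
$$(a,t,p,q,s)\mapsto (a,\,t,\,v,\,p+a^{2},\,q+v),$$
the map $\Phi\times \mathrm{id}$, an elementary automorphism and a permutation of coordinates. So it is a Keller map. Properties (b) and (c) follow from Lemma 3.2, and $E_{p},E_{q}$ are clearly reduced. Finally
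\begin{eqnarray*}
E_{s} & = & (a^{2}+v-a^{3}-2av+a^{2}v)-(pq+pv+a^{2}q+a^{2}v)\\
 & = & s-a^{3}-(2a+p)v-a^{2}q,
\end{eqnarray*}
which is reduced as well. $\Box$

The remaining components do not occur in (b), and so we are free to alter them.

\begin{lemm}
After adjoining finitely many weighted variables to $a,t,p,q,s$, there is a Keller map $G$ over ${\mathbb Q}$, all of whose components are reduced, such that
$$G_{p}=E_{p},\qquad G_{q}=E_{q},\qquad G_{s}=E_{s}.$$
Moreover, the terms of degree $3$ in $G$ involve only $s$ and variables of weight $1$.
\end{lemm}
{\bf Proof}. We start from $G=E$ and proceed in two stages. Call a variable {\it free} if it is not $p$, $q$ or $s$. Only the components of free variables will be changed. Each step adjoins components of the form $y+R$, where $y$ is a new variable and $R$ is a polynomial in the old ones, and then applies an elementary automorphism of the target. Neither operation changes the Jacobian determinant.

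The first stage is the reduction of \cite{BCW,Ya}. Throughout it, each free variable $u$ has weight $1$ and all the terms of $G_{u}-u$ have degree at least $2$. Let $k$ be the largest degree of such a term, and suppose that $k\geq 4$. Pick a term of degree $k$ in some $G_{u}$ and write it, with its coefficient, as $PQ$, where $\deg P=2$ and $\deg Q=k-2$. Adjoin variables $y,y'$ of weight $1$ with components
$$G_{y}=y+P,\qquad G_{y'}=y'+Q,$$
and replace $G_{u}$ by $G_{u}-G_{y}G_{y'}$. This removes the term $PQ$. The new terms $P$, $Q$, $yy'$, $yQ$, $y'P$ all have degrees between $2$ and $k-1$. After finitely many steps all the degrees are therefore at most $3$.

At this point every term $M$ of every $G_{u}-u$ satisfies
\begin{equation}
\deg M\leq 3,\qquad b(M)\geq b(u)+1.
\end{equation}
For the second stage, suppose that some term $M$ of $G_{u}-u$, taken with its coefficient, has $b(M)\geq b(u)+2$. Then $u$ is free. Adjoin a variable $y$ of weight $b(u)+1$ with component $G_{y}=y-M$, and replace $G_{u}$ by $G_{u}+G_{y}$. In $G_{u}$ the term $M$ has been replaced by $y$. Condition (2) still holds, and the sum of the non-negative integers $b(M)-b(u)-1$, over all $u$ and all terms $M$ of $G_{u}-u$, has dropped by one. The process thus ends with all components reduced.

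The variables adjoined in the second stage occur only in terms of degree $1$. This gives the last assertion. $\Box$

\begin{prop}
Let $d\geq 3$. There is a homogeneous map $H$ of degree $d$ over ${\mathbb Q}$, in the variables of $G$ and one further variable $T$, such that $F=\mathrm{id}-H$ is a Keller map and
$$1-T^{d-2}a\quad\mbox{divides}\quad F_{T}F_{s}+F_{p}F_{q}.$$
\end{prop}
{\bf Proof}. Let $x$ denote the list of variables of $G$. Put $F_{T}=T$. For every other variable $u$, obtain $F_{u}$ from $G_{u}$ by multiplying each term of degree $k$ in $G_{u}-u$ by $T^{d-k}$. As $k\leq 3\leq d$, we get $F=\mathrm{id}-H$ with $H$ a homogeneous polynomial map of degree $d$.

Put $c_{u}=(d-1)b(u)-1$ and $X_{u}=T^{c_{u}}u$. If $M$ is a monomial of degree $k$ and weight $b(u)+1$, then
$$M(X)=T^{(d-1)(b(u)+1)-k}M(x)=T^{c_{u}}\,T^{d-k}M(x).$$
As all the components of $G$ are reduced, it follows that
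\begin{equation}
G_{u}(X)=T^{c_{u}}F_{u}(x,T).
\end{equation}
Differentiating (3) with respect to $x$ shows that $\partial (F_{u})/\partial x$ is conjugate to $(JG)(X)$ by a diagonal matrix over ${\mathbb Q}(T)$. Since $F_{T}=T$, we get $\det JF=(\det JG)(X)$, which is a non-zero constant.

We have $c_{a}=c_{p}=c_{q}=d-2$ and $c_{s}=2d-3$. So (3) gives
$$(G_{s}+G_{p}G_{q})(X)=T^{2d-4}(TF_{s}+F_{p}F_{q}).$$
By Lemmas 3.3(b) and 3.4, the left hand side is divisible by $1-X_{a}=1-T^{d-2}a$. This polynomial is coprime to $T$, and the result follows. $\Box$

{\bf Example}. For $d=3$ the divisibility can be seen directly. With $V=Ts+pq-a^{2}$ we have
$$F_{p}=p+Ta^{2},\qquad F_{q}=q+TV,\qquad F_{s}=s-a^{3}-(2a+p)V-a^{2}q,$$
and
$$TF_{s}+F_{p}F_{q}=(1-Ta)\bigl(a^{2}+(1-Ta)V\bigr).$$

Recall that the derived series of an algebra $B$ is given by $B^{(0)}=B$ and $B^{(i+1)}=[B^{(i)},\ldots ,B^{(i)}]$. By polarization, $B^{(i+1)}$ is spanned by the elements $[x,\ldots ,x]$ with $x\in B^{(i)}$.

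\begin{theo}
Let $K$ be a field of characteristic $0$ and let $d\geq 3$. There is a finite-dimensional symmetric $d$-ary algebra $B$ over $K$ that is right-nil and not Engel. One can choose $B$ with rational structure constants, with $B^{(4)}=0$, and such that $\mathrm{tr}\,L_{x}$ is not identically zero.
\end{theo}
{\bf Proof}. Let $A$ be the algebra given by the map $H$ of Proposition 3.5. It is Engel. Put $\mu=T^{d-2}a$ and $B=A(\mu)$. Theorem 2.4, applied with the quadratic form $f=z_{T}z_{s}+z_{p}z_{q}$, shows that $B$ is right-nil. On $B$ we have $\mathrm{tr}\,L_{x}=\mu/d$, so $B$ is not Engel.

It remains to bound the derived length. As $H_{T}=0$, the coordinate $T$ vanishes on $B^{(1)}$. If $d\geq 4$, every component of the map $(H,\mu w)$ is divisible by $T$, and so $B^{(2)}=0$.

Now let $d=3$. On $T=0$ we have $\mu w=0$, and $-H_{u}$ is the part of degree $3$ of $G_{u}$. This part is zero when $b(u)=1$, because $G_{u}$ is reduced. Hence all the coordinates of weight $1$ vanish on $B^{(2)}$. The part of degree $3$ of $G_{s}$ involves only $a,p,q$, so $s$ also vanishes on $B^{(3)}$. By the last assertion of Lemma 3.4, $B^{(4)}=0$. $\Box$

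\section{Invariant forms and train algebras}

In this section $d\geq 3$, and $A$, $H$, $F$ and $\mu$ are as in the proof of Theorem 3.6. We now write $x$ for the full list of coordinates on $A$, including $T$.

\subsection{Algebras with an invariant form}

A symmetric bilinear form $(\ ,\ )$ on a symmetric $d$-ary algebra is {\it invariant} if $([x_{1},\ldots ,x_{d}],x_{d+1})$ is symmetric in all its arguments. Each $L_{x}$ is then self-adjoint. This duality does not change the answer to the Engel problem.

\begin{theo}
For each $d\geq 3$ there is a finite-dimensional symmetric $d$-ary right-nilalgebra over $K$ that has a non-degenerate invariant form and is not Engel.
\end{theo}
{\bf Proof}. Equip $C=A\oplus K\oplus A^{*}$ with the form
$$((x,w,y),(x',w',y'))=y(x')+y'(x)+ww'.$$
Let $P=y(H(x))+\frac{1}{2}\mu(x)w^{2}$, which is a form of degree $d+1$. Its gradient $\nabla P$ with respect to $(\ ,\ )$ makes $C$ a symmetric $d$-ary algebra. The bilinear form is invariant, since $([z_{1},\ldots ,z_{d}],z_{d+1})$ is a multiple of the full polarization of $P$. The map $\mathrm{id}-\nabla P$ is
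$$(x,w,y)\mapsto \Bigl(F(x),\ (1-\mu(x))w,\ JF(x)^{\mathsf T}y-\tfrac{1}{2}w^{2}\,\frac{\partial\mu}{\partial x}\Bigr).$$

By Theorem 3.6 and Lemma 2.1, the first two blocks have a radial derivation $\xi$ on $K[x,w]$. To extend $\xi$ to a radial derivation for the whole map, we must solve a linear system for the vector $\xi y$, with matrix $JF^{\mathsf T}$ and polynomial right hand side. As $\det JF=1$, the solution is polynomial. So $C$ is right-nil by Lemma 2.1.

The Jacobian matrix of $\nabla P$ is block triangular with diagonal blocks $JH$, $\mu$ and $JH^{\mathsf T}$. Its trace is $\mu\neq 0$, and so $C$ is not Engel. $\Box$

Choosing an orthonormal basis of $C$ over ${\mathbb C}$, we get the following.

\begin{coro}
For every $k\geq 4$ there are a complex form $P(z)$ of degree $k$ and an integer $m$ such that $(\mathrm{Hess}\,P)^{m}z=0$ identically, although $P$ is not harmonic.
\end{coro}

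\subsection{Train algebras}

Let $D$ be a symmetric $d$-ary algebra with a non-zero linear form $\omega$ such that $\omega([z_{1},\ldots ,z_{d}])=\omega(z_{1})\cdots\omega(z_{d})$. The two definitions used for commutative algebras (see \cite{Ly,Tr}) make sense in every arity. We call $D$ a {\it principal train algebra} if there is a fixed non-zero polynomial $\pi$ over $K$ such that $\pi(L_{z})z=0$ whenever $\omega(z)=1$. We call it a {\it train algebra in the sense of Lyubich} if the characteristic polynomial of $L_{z}$ is the same for all $z$ with $\omega(z)=1$. By the Cayley--Hamilton theorem, the second property implies the first.

\begin{coro}
For each $d\geq 3$ there is a finite-dimensional $d$-ary principal train algebra that is not a train algebra in the sense of Lyubich.
\end{coro}
{\bf Proof}. We argue as in the binary case \cite[Section 8.3]{Tr}. Let $B$ be the algebra of Theorem 3.6, with $L_{u}^{m}u=0$ for all $u\in B$. Form the direct sum of algebras $D=Ke\oplus B$, where $[e,\ldots ,e]=e$, and let $\omega$ be the coefficient of $e$.

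For $z=e+u$, the operator $L_{z}$ acts as $1$ on $Ke$ and as $L_{u}$ on $B$. Hence $(L_{z}-1)L_{z}^{m}z=0$, and $D$ is a principal train algebra. On the other hand, $\mathrm{tr}\,L_{z}=1+\mu(u)/d$ is not constant. $\Box$

\end{document}
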